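\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Spectral distance of a gauge field:\\ reconstruction and the Carnot--Carath\'eodory limit}
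\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In noncommutative geometry a gauge field is a fluctuation of the metric: the covariant Dirac operator of a Hermitian bundle $E\to M$ defines a distance $d$ on the bundle $P$ of pure states of $C^\infty(M,\End E)$. We study $d$ for any closed base, any rank and any connection. Our main result is that whenever $d$ is finite, which happens exactly when the connection is irreducible, the abstract metric space $(P,d)$ determines the Riemannian manifold, the bundle and the connection, up to gauge equivalence, twisting by a line bundle and charge conjugation. We then settle the relation between $d$ and the Carnot--Carath\'eodory distance $d_H$. The equality $d=d_H$ stated by Connes holds only for scalar holonomy, but it becomes true for every connection in the classical limit: the spectral distances of the symmetric powers $\Sym^kE$ increase to $d_H$. For a bracket generating connection of step $r$, the uniform error has exact order $k^{-1/(2r)}$. Finally we compute, in terms of the curvature, the distance on a fibre in a strong abelian field.
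\end{abstract}

\section{Introduction}

A spectral triple $(\A,\mathcal H,D)$ is an involutive algebra $\A$ acting on a Hilbert space $\mathcal H$, together with a selfadjoint operator $D$ that plays the role of the Dirac operator. Connes \cite{metric} attaches to it the \emph{spectral distance} between states of $\A$,
\begin{equation}\label{distance}
d(\omega,\omega')\doteq\sup\{\omega(a)-\omega'(a)\;;\;a=a^*\in\A,\ \norm{[D,a]}\le1\}.
\end{equation}
For the functions on a closed spin manifold $M$, the pure states are the points and $d$ is the geodesic distance $d_M$. By the Myers--Steenrod theorem, this metric space determines the Riemannian manifold.

Replace the functions by matrix valued functions, and $D$ by the Dirac operator coupled to a connection. The pure states now form a bundle $P\to M$ with fibre $\C P^{n-1}$, and $d$ depends on the connection. This is the basic example behind Connes' view of gauge fields as \emph{fluctuations of the metric} \cite{gravity}. He stated there that $d$ is the horizontal, or Carnot--Carath\'eodory, distance $d_H$ of the connection. Martinetti \cite{cc} proved that $d\le d_H$, with equality for trivial holonomy, and found a counterexample to equality over the circle. In \cite{circle} he computed $d$ over the circle, completely for $n=2$ and on each fibre for all $n$. He ended by asking what happens over other bases and what the role of the curvature is; see also the survey \cite{survey}. To our knowledge, no description of $d$ has been given for a curved connection. Two basic questions have therefore remained open:

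\medskip
\emph{Does the fluctuated metric determine the gauge field?}

\smallskip
\emph{If $d$ is not the Carnot--Carath\'eodory distance, what is the exact relation between them?}
\medskip

We answer both. Concerning the first, Rieffel \cite{states} showed that the distance on the convex set of \emph{all} states determines the seminorm $\norm{[D,\cdot\,]}$, whereas its restriction to pure states in general does not. Here we are given less than that restriction. We know only an abstract metric space, with no algebra, no fibration and no transition probabilities. Concerning the second, Carnot--Carath\'eodory distances have been approximated by spectral distances on commutative algebras, using operators built for that purpose \cite{GG,Has}. We use only the ordinary covariant Dirac operator on $M$, and let the representation of the gauge group grow. This way of taking the classical limit is familiar for particles in a Yang--Mills field \cite{HPS}. Our tool for it is Berezin quantization along the fibres (see \cite{IP}), whose use in metric questions is due to Rieffel \cite{sphere}.

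The paper is organized as follows. Section 2 fixes the notation and recalls some sub-Riemannian estimates. In section 3 we find the connected components of $d$, show that $d=d_H$ only for scalar holonomy, and prove that when $d$ is finite it is, at small scales, the \emph{sum} of the distance on the base and a norm on the fibre. Sections 4 and 5 contain the main results:

\smallskip
-- if $d$ is finite, the isometry class of $(P,d)$ is a complete invariant of the Riemannian manifold and the $PU(n)$ gauge field, up to charge conjugation (theorem \ref{rigidity});

\smallskip
-- for every connection, the spectral distances of $\Sym^kE$ increase to $d_H$. For bracket generating connections we find the exact rate, and the full state spaces converge as well (theorem \ref{limit}).

\smallskip
\noindent Section 6 computes the distance on a fibre in a strong abelian field.

\section{The two distances of a connection}

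This section collects definitions and known facts. All paths are Lipschitz, $\norm{\cdot}$ is the operator norm and $\norm{\cdot}_1$ is the trace norm. For a unitary $U$ we write $U\cdot b\doteq UbU^*$.

\subsection{Spectral distance}

A \emph{gauge geometry} $(M,E,\nabla)$ consists of a closed connected Riemannian spin manifold $M$ of dimension $m\ge1$, a Hermitian bundle $E\to M$ of rank $n\ge2$, and a smooth unitary connection $\nabla$ on $E$. The algebra $\A=C^\infty(M,\End E)$ acts on the $E$-valued spinors, and the Dirac operator is $\D=-i\gamma^\mu\nabla_\mu$. In an orthonormal frame, put
\begin{equation}\label{L}
\abs{\nabla a}(x)\doteq\Big\lVert\sum_\mu\gamma^\mu\otimes\nabla_\mu a(x)\Big\rVert,
\qquad L(a)\doteq\norm{[\D,a]}=\sup_M\abs{\nabla a}.
\end{equation}
For trivial $E$ this is the seminorm of the gauge fluctuation in \cite{gravity,cc,circle}. It does not depend on the choice of the selfadjoint Clifford matrices $\gamma^\mu$, because their irreducible representation is unique up to unitary equivalence and a global sign.

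A pure state is a rank one projection $p$ of some fibre $E_x$, with $p(a)=\Tr(p\,a(x))$. The pure states form the projective bundle $\pi:P\to M$ of $E$, with fibres $P_x$.

A path $c$ from $x$ to $y$ has a length $\ell(c)$ and a parallel transport $U_c:E_x\to E_y$. The loops at $x$ give the holonomy group $\Hol_x$, and $\nabla$ is \emph{irreducible} if $\Hol_x$ acts irreducibly on $E_x$. Taking the anticommutator of the sum in (\ref{L}) with Clifford multiplication by a unit vector $v$ gives $\norm{\nabla_va}\le L(a)$. By integration,
\begin{equation}\label{transport}
\norm{U_c\cdot a(x)-a(y)}\le\ell(c)\,L(a).
\end{equation}

\begin{definition}\label{equiv}
An equivalence from $(M,E,\nabla)$ to $(M',E',\nabla')$ consists of a Riemannian isometry $\phi:M\to M'$, a Hermitian line bundle $\Lambda\to M$ with unitary connection, and a unitary or antiunitary bundle isomorphism $E\otimes\Lambda\to\phi^*E'$ that intertwines the connections.
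\end{definition}

Every equivalence induces an isometry $(P,d)\to(P',d')$. Indeed the twist by $\Lambda$ changes neither $\End E$ nor its connection, and conjugating $E$ amounts to replacing $\gamma^\mu$ by $\overline{\gamma^\mu}$ in (\ref{L}).

\subsection{Horizontal distance}

The connection splits $T_pP=H_p\oplus V_p$, where $V_p=[\su(E_x),p]$ is tangent to the fibre. We give $H_p$ the Euclidean norm of $T_xM$. The horizontal distance $d_H(p,q)\in[0,\infty]$ is the infimum of $\ell(c)$ over the paths with $U_c\cdot p=q$. Scalar functions and (\ref{transport}) give the inequalities $d_M(\pi p,\pi q)\le d(p,q)\le d_H(p,q)$. In particular
\begin{equation}\label{base}
d_M(x,y)=\min\{d(p,q)\;;\;p\in P_x,\ q\in P_y\}.
\end{equation}

Let $Q$ be the principal $PU(n)$-bundle of $E$, and $F$ the curvature. Lift the coordinate fields of a chart horizontally to $Q$ or to $P$. Their iterated brackets of length $j\ge2$ are vertical. Up to sign, they are the fields generated by the traceless parts of $\nabla_{\mu_1}\cdots\nabla_{\mu_{j-2}}F_{\mu_{j-1}\mu_j}$. Let $\mathfrak h_j(x)\subset\su(E_x)$ be the span of these elements for all lengths at most $j$, with $\mathfrak h_1(x)=0$.

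\begin{definition}
The connection is bracket generating if, for some $r'$, one has $\mathfrak h_{r'}(x)=\su(E_x)$ for all $x$. Its step is then the least integer $r\ge 2$ such that $[\mathfrak h_r(\pi p),p]=V_p$ for all $p\in P$.
\end{definition}

We need three parts of the ball-box theorem \cite{NSW,Bel}. Let $\rho$ be the control distance of a bracket generating family of smooth vector fields, and let $Z$ be one of their brackets, of length $j$. First, if the brackets of length at most $j$ span the tangent spaces, then $\rho$ is locally bounded by a constant times the power $1/j$ of a Riemannian distance. Second, $\rho(z,e^{tZ}z)\le Ct^{1/j}$ for small $t>0$. Third, if $Z(z)$ is not in the span of the shorter brackets at $z$, then $\rho(z,e^{tZ}z)\ge C^{-1}t^{1/j}$ for small $t>0$.

For a bracket generating connection this yields a constant $C$ with the following properties.
\begin{itemize}
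\item[(B1)] $d_H(p,q)\le C\norm{p-q}^{1/r}$ whenever $p$ and $q$ are in the same fibre.
\item[(B2)] For every $x$, each $g\in SU(E_x)$ is, up to a phase, the holonomy of a loop of length at most $C\norm{g-1}^{1/r'}$.
\item[(B3)] There are $p\in P$ and $Y\in\su(E_{\pi p})$ such that, for $0<t\le1$, the element $e^{tY}$ is, up to a phase, the holonomy of a loop of length at most $Ct^{1/r}$, while $d_H(p,e^{tY}\cdot p)\ge C^{-1}t^{1/r}$.
\end{itemize}
Here (B1) and (B2) are the first part, applied on $P$ and on $Q$. For (B3), minimality of $r$ gives a point $p$ and a bracket $Y$ of length $r$ with $[Y,p]\notin[\mathfrak h_{r-1}(\pi p),p]$. Apply the second part on $Q$ and the third on $P$, then rescale $Y$.

\section{Connected components and local shape}

We first determine when $d$ is finite. We then describe it between nearby fibres; proposition \ref{local} is the starting point of the reconstruction.

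\subsection{Connected components}

\begin{lemma}\label{poincare}
There is a constant $C_0$ such that every selfadjoint $a\in\A$ satisfies $\norm{a-a'}\le C_0L(a)$ for some selfadjoint parallel section $a'\in\A$.
\end{lemma}

\begin{proof}
Fix $x$. Choose finitely many loops $c_i$ at $x$ whose holonomies span the same linear space as $\Hol_x$. The seminorm $b\mapsto\max_i\norm{U_{c_i}\cdot b-b}$ vanishes exactly on the commutant of $\Hol_x$. In finite dimension it is therefore equivalent to the distance to this commutant. By (\ref{transport}), $a(x)$ lies within $CL(a)$ of a selfadjoint element of the commutant. This element extends to a parallel section $a'$. Applying (\ref{transport}) to $a-a'$ gives the claim with $C_0=C+\operatorname{diam}M$.
\end{proof}

\begin{proposition}\label{components}
Two states are at finite spectral distance if and only if they agree on the parallel sections of $\End E$. In particular, $d$ is finite on $P$ if and only if $\nabla$ is irreducible.
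\end{proposition}

\begin{proof}
If two states differ on a parallel section, its multiples make (\ref{distance}) infinite. Otherwise their distance is at most $2C_0$, by the lemma. For irreducible $\nabla$ the parallel sections are the constant scalars. For reducible $\nabla$ there is a parallel projection other than $0$ and $1$, and it separates two pure states.
\end{proof}

The ``only if'' part of the first statement is in \cite{cc}, where its converse was left as a question. We can also decide when the two distances agree, without having to count the self-intersections of minimal paths as proposed in \cite{cc,circle}.

\begin{corollary}\label{never}
One has $d=d_H$ on $P$ if and only if the holonomy group consists of scalars.
\end{corollary}

\begin{proof}
For scalar holonomy, $P=M\times\C P^{n-1}$ with horizontal leaves $M\times\{p\}$. Both distances equal $d_M$ on each leaf and are infinite between different leaves.

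Otherwise let $\Pi$ be the projection on an eigenspace of a nonscalar element of $\Hol_x$. Choose $p\in P_x$ not commuting with $\Pi$, and put $p_t=e^{it\Pi}\cdot p$. Parallel sections commute with $\Pi$ at $x$, so $p$ and $p_t$ agree on them. Lemma \ref{poincare} gives $d(p,p_t)\le C_0\norm{p-p_t}_1=O(t)$. On the other hand, a loop of length $\ell$ has holonomy $1+O(\ell^2)$, as one sees in the radial gauge. Hence $d_H(p,p_t)\ge C^{-1}\sqrt t$ for small $t>0$.
\end{proof}

\subsection{The distance between nearby fibres}

Assume now that $\nabla$ is irreducible. For a traceless selfadjoint $w\in\End E_x$, put
\begin{equation}
N_x(w)\doteq\sup\{\Tr(w\,a(x))\;;\;a=a^*,\ L(a)\le1\}.
\end{equation}
This is finite by lemma \ref{poincare}. It is a norm, since $a(x)$ may be a small multiple of $w$. On $P_x$ one has $d(p,q)=N_x(p-q)$. For a path $c$ from $x$ to $y$, (\ref{transport}) gives
$$\abs{N_y(U_c\cdot w)-N_x(w)}\le\ell(c)\norm{w}_1 .$$
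So, if $u^V\in V_p$ denotes the vertical component of $u\in T_pP$, the formula
\begin{equation}\label{finsler}
\abs{u}_p\doteq\abs{\pi_*u}+N_{\pi p}(u^V)
\end{equation}
defines a Finsler metric on $P$ which is a locally Lipschitz function on $TP$. Let $d_F$ be its distance.

\begin{proposition}\label{local}
Let $\nabla$ be irreducible. For every $\eps>0$ there is $\tau>0$ with the following property. If $d_M(x,y)<\tau$ and $c$ is the minimal geodesic from $y$ to $x$, then for all $p\in P_x$ and $q\in P_y$,
\begin{equation}\label{sum}
d(p,q)\le d_M(x,y)+N_x(p-U_c\cdot q)\le(1+\eps)\,d(p,q).
\end{equation}
Consequently $d$ induces the manifold topology of $P$, and its length metric is $d_F$.
\end{proposition}

\begin{proof}
The first inequality is the triangle inequality through $U_c\cdot q$. For the second, we make a test element almost parallel near $x$, which leaves room to add a scalar function.

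Let $a=a^*$ with $L(a)\le1$. After subtracting a constant we may assume $\norm a\le C_0$. Write $\varrho=d_M(x,\cdot)$, and extend $a(x)$ to a section $a_0$ near $x$ by parallel transport along radial geodesics. We have
$$\norm{a-a_0}\le\varrho,\qquad\abs{\nabla a_0}\le C_1\varrho$$
pointwise, with $C_1$ independent of $x$ and $a$. The first bound is (\ref{transport}). The second holds because the connection form is $O(\varrho)$ in the radial gauge.

Fix $\varrho_0$ below the injectivity radius, with $C_1\varrho_0\le\eps/2$. Since $\int_0 dt/t$ diverges, for $\tau$ small enough there is a smooth $\chi:\R\to[0,1]$ with
$$\chi(t)=0\ \text{ for }t\le2\tau,\qquad\chi(t)=1\ \text{ for }t\ge\varrho_0/2,\qquad\abs{t\chi'(t)}\le\eps/2.$$
Let $f$ be a smooth real function supported in $\{\varrho<2\tau\}$, with $\abs{df}\le1$. Set
$$b=\chi(\varrho)\,a+(1-\chi(\varrho))\,a_0+f.$$
Outside the ball $\{\varrho<\varrho_0\}$ we have $b=a$. Inside it, $\chi(\varrho)$ and $df$ are never both nonzero, so
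$$\abs{\nabla b}\le\big(\chi(\varrho)+\abs{df}\big)+C_1\varrho_0+\varrho\,\abs{\chi'(\varrho)}\le1+\eps.$$
For $d_M(x,y)<\tau$ it follows that
$$\Tr\big((p-U_c\cdot q)\,a(x)\big)+f(x)-f(y)=p(b)-q(b)\le(1+\eps)\,d(p,q).$$
The supremum of $f(x)-f(y)$ over such $f$ is $d_M(x,y)$. Taking the supremum over $a$ as well proves (\ref{sum}).

Now take a chart of $P$ at a point $p_0$. The pair $(\exp_x^{-1}y,\;U_c\cdot q-p)$ is a smooth function of $(p,q)$ that vanishes on the diagonal. There its derivative in $q$ is $u\mapsto(\pi_*u,u^V)$. So (\ref{sum}) gives, in the chart,
$$d(p,q)=(1+o(1))\,\abs{q-p}_{p_0}\qquad\text{as }p,q\to p_0 .$$
Thus $d$ is a continuous metric on the compact manifold $P$, and so it induces the topology of $P$. The distance $d_F$ has the same expansion. By compactness $d/d_F\to1$ uniformly at the diagonal, so the two distances give the same length to every curve.
\end{proof}

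For the Higgs fluctuations of \cite{MW}, the continuous and internal directions combine quadratically. For a gauge field they add, and this is what makes the horizontal directions visible in the metric.

\section{Recovering the gauge field from the distance}

We show that an isometry between two spaces of pure states respects the fibres and parallel transport. We then replace it by a map that is linear or antilinear on the fibres.

\subsection{Three lemmas}

Write $H\oplus_1V$ for a direct sum of normed spaces with the sum norm.

\begin{lemma}\label{linear}
Let $T:H\oplus_1V\to H'\oplus_1V'$ be a bijective linear isometry of finite dimensional spaces, where $H$ and $H'$ are Euclidean of dimension at least $2$. Then exactly one of the following holds:
$$\text{\rm(I)}\quad TH=H'\ \text{ and }\ TV=V';\qquad\qquad\text{\rm(II)}\quad TH\subset V'\ \text{ and }\ H'\subset TV.$$
\end{lemma}

\begin{proof}
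The extreme points of the unit ball of $H\oplus_1V$ are the unit vectors of $H$ and the extreme points of the ball of $V$. The unit sphere of $H$ is connected, and $T$ maps it into the disjoint union of the unit spheres of $H'$ and $V'$. So $TH\subset H'$ or $TH\subset V'$. Likewise $T^{-1}H'\subset H$ or $T^{-1}H'\subset V$. If $TH\cap H'=0$, this gives (II). Otherwise it gives $TH=H'$. Then $T$ matches the remaining extreme points, which span $V$ and $V'$.
\end{proof}

The next lemma will rule out case (II).

\begin{lemma}\label{euler}
If there is a $C^1$ submersion $\Psi$ from $\C P^{n-1}$ to a manifold $M'$ of dimension $m'\ge1$, then $m'\ge n$.
\end{lemma}

\begin{proof}
Since $\C P^{n-1}$ is simply connected, we may lift $\Psi$ to the orientation cover and assume $M'$ oriented. We have $T\C P^{n-1}\simeq\ker d\Psi\oplus\Psi^*TM'$. The real Euler class of the left side is nonzero, because the Euler characteristic is $n$. By multiplicativity, $\Psi^*e(TM')\ne0$. This class has degree $m'$ in the cohomology ring $\R[z]/(z^n)$, where $\deg z=2$, so it is a nonzero multiple of $z^{m'/2}$. Its square vanishes, since $H^{2m'}(M')=0$. Hence $z^{m'}=0$, that is, $m'\ge n$.
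\end{proof}

The last lemma is a form of Liulevicius' rigidity theorem for linear actions on projective spaces \cite{Liu}. For homeomorphisms it has a short direct proof.

\begin{lemma}\label{characters}
Let $f$ be a homeomorphism of $\C P^{n-1}$, and let
$$\Gamma\doteq\{(g,g')\in U(n)\times U(n)\;;\;f\circ g=g'\circ f\}.$$
There is a unitary or antiunitary operator $W$ on $\C^n$ such that $WgW^{-1}\in U(1)\,g'$ for all $(g,g')\in\Gamma$. Moreover, $f$ and $W$ agree on every line that is a one dimensional eigenspace of such a $g$.
\end{lemma}

\begin{proof}
The set $\Gamma$ is a compact group. After composing $f$ with complex conjugation if necessary, we may assume that $f$ acts as the identity on $H^2(\C P^{n-1},\Z)$. Then $f$ pulls the Hopf circle bundle back to an isomorphic bundle. So it lifts to a $U(1)$-equivariant homeomorphism $\tilde f$ of the unit sphere of $\C^n$. For $s=(g,g')\in\Gamma$ we can write
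$$\tilde f(g\xi)=u_s([\xi])\;g'\tilde f(\xi),$$
where $u_s:\C P^{n-1}\to U(1)$ is continuous and depends continuously on $s$.

Since $\C P^{n-1}$ is simply connected, there is a unique decomposition $u_s=\chi(s)e^{i\theta_s}$ with $\chi(s)\in U(1)$ and $\theta_s$ a continuous real function of mean zero for the invariant measure. Both depend continuously on $s$, so the functions $\theta_s$ are uniformly bounded. For $t=(h,h')\in\Gamma$ we have $u_{st}=(u_s\circ h)\,u_t$. By uniqueness,
$$\chi(st)=\chi(s)\chi(t),\qquad\theta_{st}=\theta_s\circ h+\theta_t .$$

Suppose that $g\xi=\lambda\xi$. Then $\theta_{s^j}([\xi])=j\,\theta_s([\xi])$ for all $j\ge1$, and boundedness forces $\theta_s([\xi])=0$. Therefore
$$\chi(s)g'\tilde f(\xi)=\lambda\tilde f(\xi).$$
So $\tilde f$ embeds the unit sphere of $\ker(g-\lambda)$ in that of $\ker(\chi(s)g'-\lambda)$. By invariance of domain, the dimension of the first space is at most that of the second. Both dimensions sum to $n$ over $\lambda$, so they are equal.

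The unitary representations $s\mapsto g$ and $s\mapsto\chi(s)g'$ of $\Gamma$ thus have the same character. Hence a unitary $W$ intertwines them. If $\ker(g-\lambda)$ is a line, both $f$ and $W$ send it to $\ker(\chi(s)g'-\lambda)$.
\end{proof}

\subsection{The reconstruction theorem}

\begin{theorem}\label{rigidity}
Let $(M,E,\nabla)$ and $(M',E',\nabla')$ be gauge geometries, of any dimensions and ranks. Assume that $d$ is finite on $P$, or equivalently that $\nabla$ is irreducible. Then the metric spaces $(P,d)$ and $(P',d')$ are isometric if and only if the two geometries are equivalent in the sense of definition \ref{equiv}.

If moreover the holonomy of $\nabla$ has dense image in $PU(n)$, then every isometry from $(P,d)$ onto $(P',d')$ is induced by an equivalence.
\end{theorem}

\begin{proof}
We already know that equivalences induce isometries. Let $\Phi:P\to P'$ be a bijective isometry.

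\medskip
\noindent\emph{Regularity.} By proposition \ref{components}, $\nabla'$ is irreducible too. Holonomy over a circle is abelian, so $m,m'\ge2$. By proposition \ref{local}, $\Phi$ is a homeomorphism that preserves the Finsler distances. We now use a theorem of Matveev and Troyanov \cite[Theorems A and B]{MT}: a distance preserving bijection between manifolds with locally Lipschitz Finsler metrics is a $C^1$ diffeomorphism whose differential preserves the Finsler norms. That theorem assumes neither smoothness nor strict convexity of the norms.

By (\ref{finsler}), lemma \ref{linear} applies to every $d\Phi_p$. The sets where $d\Phi(H)\subset H'$ and where $d\Phi(H)\subset V'$ are closed and disjoint, and they cover the connected space $P$. So the same case of the lemma holds at every point.

\medskip
\noindent\emph{Case {\rm(II)} is impossible.} In this case the differential of $\Psi=\pi'\circ\Phi$ vanishes on $H$ and maps each $V_p$ onto the tangent space of $M'$. So $\Psi$ is constant along horizontal paths, and its restriction to a fibre $P_x$ is a $\Hol_x$-invariant submersion to $M'$. Lemma \ref{euler} gives $m'\ge n$.

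Choose a nonscalar $g\in\Hol_x$. It has an eigenspace $K=\ker(g-\lambda)$ with $1\le\dim_\C K\le n/2$. Let $\xi\in K$ be a unit vector. In the chart $\xi^\perp\ni w\mapsto[\xi+w]$ of $P_x$, the element $g$ acts as the linear map $\bar\lambda g$. By invariance, the differential of $\Psi|_{P_x}$ at $[\xi]$ vanishes on the range of $\bar\lambda g-1$, which is $K^\perp$. This differential is onto, so
$$m'\le\dim_\R(\xi^\perp/K^\perp)=2(\dim_\C K-1)\le n-2 .$$
This contradicts $m'\ge n$.

\medskip
\noindent\emph{The base and the connection.} We are therefore in case (I). Since $d\Phi(V)=V'$, both $\Phi$ and $\Phi^{-1}$ send fibres to fibres. So $n=n'$, and $\Phi$ covers a bijection $\phi:M\to M'$. By (\ref{base}), $\phi$ preserves distances, hence it is a Riemannian isometry. Since $d\Phi(H)=H'$, the map $\Phi$ sends horizontal paths to horizontal paths:
\begin{equation}\label{commute}
\Phi(U_c\cdot p)=U'_{\phi\circ c}\cdot\Phi(p)
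\end{equation}
for every path $c$ starting at $\pi p$.

Apply lemma \ref{characters} to $\Phi:P_x\to P'_{\phi(x)}$. By (\ref{commute}) we get a unitary or antiunitary $W:E_x\to E'_{\phi(x)}$ such that
$$U'_{\phi\circ c}\,W\,U_c^{-1}\in U(1)\,W\qquad\text{for every loop $c$ at $x$}.$$
Replacing $E'$ by its conjugate if necessary, assume that $W$ is unitary. The parallel translates of $\C W$ then form a parallel line subbundle $\Lambda\subset\operatorname{Hom}(E,\phi^*E')$. Its nonzero elements are multiples of unitaries, and we give it the operator norm. Evaluation $E\otimes\Lambda\to\phi^*E'$ is a unitary isomorphism that intertwines the connections. This is the required equivalence.

Finally suppose that the holonomy is dense in $PU(n)$. The group $\Gamma$ of lemma \ref{characters} is compact and contains the pairs of scalars, so its first projection is all of $U(n)$. Every line is a one dimensional eigenspace of some unitary, so $\Phi$ agrees with $W$ on $P_x$. By (\ref{commute}), it agrees everywhere with the map induced by the equivalence.
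\end{proof}

\subsection{Discussion}

Finiteness of $d$ cannot be dropped. For a trivial connection of any rank $n\ge2$, the space $(P,d)$ consists of continuum many copies of $M$ at infinite distance from each other. It does not even determine $n$.

The theorem is false with $d_H$ in place of $d$, even for irreducible connections. Let $u,v$ be the $5\times5$ clock and shift matrices. On a flat $2$-torus, take for $j=1,2$ a projectively flat bundle of rank $5$ whose projective holonomy sends the two generators to $u^j$ and $v$. Both connections are irreducible. They are not equivalent, because an equivalence preserves the commutator $e^{2\pi ij/5}$ up to inversion. So their spectral distances are not isometric.

In both cases, however, $(\Z/5)^2$ acts on $\C P^4$ with one orbit of five points for each subgroup of order five, and all other orbits are free. The space $(P,d_H)$ is the disjoint union of the Riemannian coverings of the torus associated with these orbits. It is therefore the same for $j=1$ and $j=2$. This gives a precise meaning to the observation in \cite{circle} that $d$ retains more of the bundle than $d_H$ does.

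\section{The horizontal distance as a classical limit}

Let $E_k=\Sym^kE\subset E^{\otimes k}$, with the induced connection. It has rank $n_k=\binom{n+k-1}{k}$. Let $\A_k$ be its algebra, with seminorm again denoted by $L$. A point $p\in P$ defines the coherent state $p^k\doteq p^{\otimes k}$, which is a pure state of $\A_k$. We write $d_k(p,q)$ for the spectral distance between $p^k$ and $q^k$. Thus $d_1=d$.

\subsection{Quantization along the fibres}

For a smooth real function $f$ on $P$, let $d_Hf$ be the restriction of $df$ to $H$, and put $L_H(f)\doteq\sup\abs{d_Hf}$. With $dq$ the invariant probability measure on $P_x$, the Berezin maps are
\begin{equation}
T_kf(x)\doteq n_k\int_{P_x}f(q)\,q^k\,dq,\qquad\sigma_ka(p)\doteq p^k(a)\quad(a=a^*\in\A_k).
\end{equation}
Both are positive and unital; for $T_k$, unitality is Schur's lemma.

\begin{lemma}\label{berezin}
One has $L(T_kf)\le L_H(f)$ and $L_H(\sigma_ka)\le L(a)$. Moreover $\sigma_kT_kf(p)=\int f\,d\mu_{k,p}$, where $\mu_{k,p}$ is a probability measure on the fibre of $p$ satisfying
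\begin{equation}\label{moment}
\int\norm{p-q}^2\,d\mu_{k,p}(q)=\frac{n-1}{n+k}.
\end{equation}
\end{lemma}

\begin{proof}
Both maps commute with parallel transport. So they exchange the covariant derivative along a vector with the derivative along its horizontal lift. For $\sigma_k$, the claim then follows from $\norm{\nabla_va}\le\abs vL(a)$. For $T_k$ we get
$$\sum_\mu\gamma^\mu\otimes\nabla_\mu T_kf(x)=n_k\int_{P_x}\gamma\big(d_Hf(q)\big)\otimes q^k\,dq ,$$
where $\gamma$ is Clifford multiplication. The selfadjoint matrix $\gamma(d_Hf(q))$ lies between $-L_H(f)$ and $L_H(f)$. So does the right side, since $q^k\ge0$ and $n_k\int q^k\,dq=1$.

Finally $d\mu_{k,p}(q)=n_k(\Tr pq)^k\,dq$, which has mass one for every $k$. Since $\norm{p-q}^2=1-\Tr pq$, the integral in (\ref{moment}) equals $1-n_k/n_{k+1}=(n-1)/(n+k)$.
\end{proof}

The next duality formula is classical for bracket generating distributions. We include the usual proof by Riemannian approximation, which does not need that hypothesis.

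\begin{lemma}\label{dual}
For every connection, $d_H(p,q)=\sup\{f(p)-f(q)\;;\;f\in C^\infty(P,\R),\ L_H(f)\le1\}$.
\end{lemma}

\begin{proof}
Integration along horizontal paths shows that the supremum is at most $d_H(p,q)$. For the converse, make $H$ and $V$ orthogonal, keep the norm on $H$, and give $V$ the Hilbert--Schmidt norm divided by $\eps$. The Riemannian distance $\rho_\eps$ so obtained is at most $d_H$, and it increases as $\eps\downarrow0$. It is the supremum of $f(p)-f(q)$ over smooth functions with gradient of norm at most one, and these functions satisfy $L_H(f)\le1$. It is therefore enough to prove that $\rho_\eps\uparrow d_H$.

Suppose that $\rho_\eps(p,q)\le\ell<\infty$ for all $\eps$. Minimal geodesics $[0,1]\to P$ from $p$ to $q$ have horizontal speed at most $\ell$, and vertical Hilbert--Schmidt speed at most $\eps\ell$. As $\eps\to0$, a subsequence converges uniformly, with weak-$*$ convergence of the derivatives in charts. The limit is a horizontal path of speed at most $\ell$. So $d_H(p,q)\le\ell$.
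\end{proof}

\subsection{The limit and its exact rate}

\begin{theorem}\label{limit}
Let $(M,E,\nabla)$ be any gauge geometry.
\begin{itemize}
\item[\rm(i)] One has $d=d_1\le d_2\le\cdots$, and $d_k(p,q)\to d_H(p,q)$ in $[0,\infty]$ for all $p,q\in P$.
\end{itemize}
If $\nabla$ is bracket generating of step $r$, then in addition:
\begin{itemize}
\item[\rm(ii)] There are constants $c_1,c_2>0$ such that, for all $k\ge1$,
$$c_1\,k^{-\frac1{2r}}\;\le\;\sup_{p,q\in P}\big(d_H(p,q)-d_k(p,q)\big)\;\le\;c_2\,k^{-\frac1{2r}}.$$
\item[\rm(iii)] The spaces of all states of $\A_k$, with their spectral distances, converge in the Gromov--Hausdorff sense to the space of probability measures on $P$, with the Monge--Kantorovich distance $W_H$ of cost $d_H$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Given $a\in\A_k$, compress $a\otimes1$ from $E_k\otimes E$ to the parallel subbundle $E_{k+1}$. This does not increase $L$, and the result takes the value $p^k(a)$ on $p^{k+1}$. Hence $d_k\le d_{k+1}$. Inequality (\ref{transport}) for $E_k$ gives $d_k\le d_H$. If $L_H(f)\le1$, lemma \ref{berezin} shows that $T_kf$ is admissible in (\ref{distance}), so
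\begin{equation}\label{test}
d_k(p,q)\ge f(p)-f(q)-2\sup\abs{f-\sigma_kT_kf}.
\end{equation}
The last term tends to zero by (\ref{moment}), and lemma \ref{dual} concludes.

\medskip
(ii) By (B1), (\ref{moment}) and Jensen's inequality,
\begin{equation}\label{one}
\sup\abs{f-\sigma_kT_kf}\le C\Big(\frac{n-1}{n+k}\Big)^{\frac1{2r}}L_H(f).
\end{equation}
With (\ref{test}) and lemma \ref{dual}, this gives the upper bound.

For the lower bound take $p$ and $Y$ as in (B3). Put $x=\pi p$, $p_t=e^{tY}\cdot p$ and $h=k^{-1/2}$. We show that $d_k(p,p_t)$ is at most a constant times $h^{1/r-1}t$.

Let $a=a^*\in\A_k$ with $L(a)\le1$. Write $u_t=(e^{tY})^{\otimes k}$, $b=a(x)$ and $b_t=u_t^*bu_t$. By (B3) and (\ref{transport}), $\norm{b_t-b}\le Ct^{1/r}$ for $0\le t\le1$. The average $\bar b=h^{-1}\int_0^hb_t\,dt$ therefore satisfies
$$\norm{b-\bar b}\le Ch^{1/r},\qquad
\Big\lVert\frac d{dt}\,u_t^*\bar bu_t\Big\rVert=h^{-1}\norm{b_{t+h}-b_t}\le Ch^{1/r-1}.$$
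On the other hand,
$$\norm{p_t^k-p^k}_1=2\sqrt{1-(\Tr pp_t)^k}\le2\sqrt k\,\norm{p_t-p}\le4\norm Y\,t/h .$$
Evaluating $p_t^k-p^k$ separately on $\bar b$ and on $b-\bar b$ gives
$$d_k(p,p_t)\le C'h^{1/r-1}t,\qquad C'=C(1+4\norm Y).$$
Now take $t=\delta h$ with $0<\delta\le1$. By (B3),
$$d_H(p,p_t)-d_k(p,p_t)\ge\big(C^{-1}\delta^{1/r}-C'\delta\big)\,h^{1/r}.$$
Since $r\ge2$, the bracket is positive for a small $\delta$ that does not depend on $k$.

\medskip
(iii) We use Rieffel's theorem \cite[Theorem 6.1]{sphere} for the symmetric powers of $\C^n$. It states that, for any continuous conjugation invariant length function $l$ on $SU(n)$, there are numbers $\eta_k\to0$ such that
$$\norm{b-T_k\sigma_kb}\le\eta_k\,\sup_{g\ne1}\frac{\norm{g^{\otimes k}\cdot b-b}}{l(g)}\qquad\text{for all }b\in\End\Sym^k\C^n.$$
Take $l(g)=\norm{g-1}^{1/r'}$ and $b=a(x)$. By (B2) and (\ref{transport}), the supremum is at most $CL(a)$, uniformly in $x$ and $k$. Together with (\ref{one}), this gives $\eps_k\to0$ such that
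\begin{equation}\label{two}
\sup\abs{f-\sigma_kT_kf}\le\eps_kL_H(f),\qquad\norm{a-T_k\sigma_ka}\le\eps_kL(a).
\end{equation}

The distance $d_H$ is now continuous, so the convergence $\rho_\eps\uparrow d_H$ in lemma \ref{dual} is uniform by Dini's theorem. Kantorovich duality for $\rho_\eps$ then shows that $W_H(\mu,\nu)$ is the supremum of $\mu(f)-\nu(f)$ over smooth $f$ with $L_H(f)\le1$. Lemma \ref{berezin} and (\ref{two}) give
$$W_H(\mu,\nu)-2\eps_k\le d(\mu\circ\sigma_k,\nu\circ\sigma_k)\le W_H(\mu,\nu).$$
By (\ref{two}) again, every state $\omega$ of $\A_k$ is within $\eps_k$ of $(\omega\circ T_k)\circ\sigma_k$, and $\omega\circ T_k$ is a probability measure. So the map $\mu\mapsto\mu\circ\sigma_k$ has distortion at most $2\eps_k$ and an $\eps_k$-dense image.
\end{proof}

\subsection{Discussion}

The obstruction found in \cite{cc,circle} is that a single matrix $a(x)$ cannot take prescribed values on too many states of a fibre. Theorem \ref{limit} shows that this is the only obstruction, and measures it. An operator on $\Sym^kE_x$ resolves the fibre down to the scale $k^{-1/2}$, and a horizontal path may need a length of order $k^{-1/(2r)}$ to cross that scale. In particular, if the values of the curvature span $\su(E_x)$ modulo scalars at every point, the error in Connes' formula $d=d_H$ has exact order $k^{-1/4}$.

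\section{The fibre in a strong abelian field}

Consider an abelian connection in rank two, and the states $p,q\in P_x$ given by unit vectors $(V_1,V_2)$ and $(V_1,e^{i\Xi}V_2)$. Put $R=2\abs{V_1V_2}$. Over the unit circle, with relative holonomy $e^{2\pi i\omega}\ne1$, Martinetti \cite{circle} found
$$d(p,q)=2R\,\Big\lvert\sin\frac\Xi2\Big\rvert\;\frac{\pi}{\abs{\sin\omega\pi}}.$$
In higher dimension and for a strong field, the last factor is replaced by a local function of the curvature.

\begin{proposition}\label{strong}
Let $\Lambda\to M$ be a Hermitian line bundle with a unitary connection of curvature $iB$. Let $\beta$ be the maximum of $B_x(e_1,e_2)$ over orthonormal pairs in $T_xM$, and assume $\beta>0$. For $E=\Lambda^{\otimes k}\oplus\C$ and $k$ large,
$$d(p,q)=2R\,\Big\lvert\sin\frac\Xi2\Big\rvert\;\lambda_k,\qquad\text{where}\quad\lambda_k\sim\sqrt{\frac{\pi}{k\beta}}\quad\text{as }k\to\infty.$$
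\end{proposition}

\begin{proof}
The grading $\operatorname{diag}(1,-1)$ is parallel, so removing the diagonal of $a$ does not increase $L(a)$. If $s$ is the off-diagonal entry of $a$, then $p(a)-q(a)=2\operatorname{Re}\big(\overline{V_1}V_2(1-e^{i\Xi})s(x)\big)$. This gives the formula, with
$$\lambda_k\doteq\sup\Big\{\abs{s(x)}\;;\;s\in C^\infty(M,\Lambda^{\otimes k}),\ \Big\lVert\sum_\mu\gamma^\mu\nabla_\mu s\Big\rVert\le1\text{ on }M\Big\}.$$
We use normal coordinates $z$ at $x$, with $\varrho=\abs z$, and the radial gauge. Then $\nabla=d+ikA$ with $A=\frac12B_x(z,\cdot)+O(\varrho^2)$.

\medskip
\noindent\emph{Lower bound.} Fix $\beta'>\beta$, and a small $\varrho_0$ such that $\abs A\le\beta'\varrho/2$ for $\varrho\le\varrho_0$. Let $\eta:\R\to[0,1]$ be smooth, supported in $(0,\varrho_0)$, and equal to $1$ on $[\delta,\varrho_0-\delta]$. With $\kappa=k\beta'/4$, put
$$s(\varrho)=e^{\kappa\varrho^2}\int_\varrho^\infty\eta(t)e^{-\kappa t^2}dt,\qquad y=2\kappa\varrho\,s.$$
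Then $s$ defines a smooth section supported in the ball. We have $0\le y\le1$, $s'=y-\eta$ and $k\abs As\le y$. Hence
$$\Big\lVert\sum_\mu\gamma^\mu\nabla_\mu s\Big\rVert\le\abs{y-\eta}+y .$$
The right side is at most $1$ wherever $\eta=1$ or $y\le\frac12$. For fixed $k$ and small $\delta$, one of these holds at every point. Letting $\delta\to0$ gives $\lambda_k\ge\int_0^{\varrho_0}e^{-\kappa t^2}dt$. Thus $\liminf\sqrt k\,\lambda_k\ge\sqrt{\pi/\beta'}$ for every $\beta'>\beta$.

\medskip
\noindent\emph{Upper bound.} Choose the coordinates so that $B_x(e_1,e_2)=\beta$, and work in the plane of $e_1,e_2$. Conjugation by $\gamma^1\gamma^2$ changes the signs of $\gamma^1,\gamma^2$ and fixes the other $\gamma^\mu$. So, for complex numbers $w_\mu$,
\begin{equation}\label{clifford}
\Big\lVert\sum_\mu w_\mu\gamma^\mu\Big\rVert\ge\norm{w_1\gamma^1+w_2\gamma^2}=\max_\pm\abs{w_1\pm iw_2}.
\end{equation}
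A circle of radius $t$ through $x$ encloses the flux $\pi\beta t^2(1+O(t))$. For large $k$, one such circle has length $O(k^{-1/2})$ and holonomy $-1$ in $\Lambda^{\otimes k}$. By (\ref{transport}), $\lambda_k=O(k^{-1/2})$.

Take admissible sections $s_k$ with $\abs{s_k(x)}\ge\lambda_k-1/k$, and put $f_k(z)=\sqrt k\,s_k(z/\sqrt k)$ on the plane. Then $\abs{f_k}\le C+\varrho$, and
$$(\nabla_\mu s_k)(z/\sqrt k)=\partial_\mu f_k(z)+i\sqrt k\,A_\mu(z/\sqrt k)\,f_k(z).$$
So the $f_k$ are uniformly Lipschitz on compact sets. Along a subsequence that realizes $\limsup\sqrt k\,\lambda_k$, they converge locally uniformly to a function $f$, with weak-$*$ convergence of the gradients. Passing to the limit in (\ref{clifford}) gives, in polar coordinates,
$$\Big\lvert\Big(\partial_\varrho+\frac i\varrho\,\partial_\theta-\frac{\beta\varrho}2\Big)f\Big\rvert\le1\quad\text{almost everywhere}.$$
The mean $g(\varrho)$ of $f$ over the circle of radius $\varrho$ thus satisfies $\abs{(e^{-\beta\varrho^2/4}g)'}\le e^{-\beta\varrho^2/4}$. Since $g$ grows at most linearly,
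$$\limsup\sqrt k\,\lambda_k=\abs{f(0)}\le\int_0^\infty e^{-\beta\varrho^2/4}d\varrho=\sqrt{\pi/\beta}.$$
The two bounds agree.
\end{proof}

\section{Conclusion and outlook}

The description of gauge fields as fluctuations of the metric is justified in three ways:

\smallskip
-- an irreducible gauge field and the underlying Riemannian manifold are encoded in a single compact metric space, with no ambiguity beyond the obvious symmetries;

\smallskip
-- the Carnot--Carath\'eodory distance is the classical limit of the spectral distance, for every connection;

\smallskip
-- the curvature and its derivatives fix the rate of this limit in the bracket generating case, and the curvature fixes the size of the fibres in a strong abelian field.

\smallskip
Some questions remain. When the holonomy is irreducible but not dense in $PU(n)$, theorem \ref{rigidity} produces an equivalence from any isometry, but we have not shown that the isometry itself is induced by one. We have no closed formula for the norm $N_x$ of a general connection. Finally, it would be interesting to include the scalar part of the fluctuation, and to decide whether the distance determines the gauge and Higgs fields together.

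\end{document}
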